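# Cluster points of complex Monge–Ampère measures outside Cegrell's class and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first prove a convergence theorem for envelopes of an arbitrary plurisubharmonic function $\varphi$. From it we determine all weak limits of $(dd^cu_j)^n$ for locally bounded plurisubharmonic $u_j\searrow\varphi$, which answers a question of Bedford. If there is a limit, then there is a least one. The others are obtained by adding an arbitrary positive measure supported where $\varphi$ is not locally in Cegrell's class. We give applications to $L^1$ approximation, maximal functions and analytic singularities.

2020 Mathematics Subject Classification: Primary 32W20, Secondary 32U15, 32U25.

Key words and phrases: complex Monge–Ampère operator, plurisubharmonic envelope, non-pluripolar product.

## 1. Introduction

Let $\Omega$ be an open set in $\mathbf C^n$ and let $\varphi$ be plurisubharmonic (psh) on $\Omega$. We write $\mathcal M(\varphi)$ for the set of Radon measures which are weak cluster points of $(dd^cu_j)^n$ for some sequence of locally bounded psh functions $u_j$ decreasing to $\varphi$. Bedford and Taylor [BT1] showed that this set is a single point when $\varphi$ is locally bounded. Cegrell [Ce3] and Błocki [Bl2] found the largest class $\mathcal D$ in which this remains true locally. For general $\varphi$, Bedford [Be, p. 69] asked what can be said about $\mathcal M(\varphi)$. This is Question 1 in the list of Dinew, Guedj and Zeriahi [DGZ].

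Several partial results are known. If $\varphi\notin\mathcal D$, some local approximations have unbounded mass [Bl2]. In Kiselman's example [Ki] all of them do. For $\varphi=\log|z_1\cdots z_n|$, $n\ge2$, Cegrell [Ce2] obtained both $0$ and a point mass as limits. Sadullaev [Sa] related the limit $0$ to maximality. For analytic singularities, Andersson, Błocki and Wulcan [ABW] identified the limit along $\max(\varphi,-j)$. We know of no earlier description of the whole set.

Our main results are Theorems 3.1 and 4.1. Let $Z(\varphi)$ be the set of points near which $\varphi$ is not in $\mathcal D$. We show, with no assumption on $\Omega$ or $\varphi$, that either $\mathcal M(\varphi)$ is empty or
$$\mathcal M(\varphi)=\{\mu_\varphi+\nu:\ \nu\ge0,\ \operatorname{supp}\nu\subset Z(\varphi)\}.$$
Theorem 3.1 says which case occurs and gives a formula for $\mu_\varphi$.

The method is the one used by Nguyen Van Khue and Pham Hoang Hiep [KH] inside Cegrell's classes. It combines the locality of the operator on sets $\{u>v\}$ with a weighted comparison inequality of Xing type. We apply these tools to envelopes that keep the singularities of $\varphi$ outside a relatively compact set. The use of negative psh test functions comes from [Ce3], and the envelopes are local relatives of those in [DDL]. Part d) of Theorem 3.1 should be compared with the decomposition in Theorem 4.5 of [KH].

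The tools are recalled in Section 2. Section 3 constructs $\mu_\varphi$, and Section 4 finds the other cluster points and gives applications. Corollary 4.3 treats Bedford's companion question on $L^1_{loc}$ approximation [DGZ, Question 2], for pseudoconvex domains and without a uniform bound on the approximants. Proposition 4.4 is a Xing type inequality for $\mu_\varphi$. It yields Corollary 4.5, which extends the local-to-global theorem for maximality recently proved by Do and Hiep [DH]. In Theorem 4.6 we compute $\mu_\varphi$ for singularities defined by polynomials. Its atoms are $\varepsilon$-multiplicities, and they can be irrational.

## 2. Preliminaries

**2.1.** Psh functions are not identically $-\infty$ on any component. We put
$$\mathcal B(\Omega)=\mathrm{PSH}(\Omega)\cap L^\infty_{loc}(\Omega),\qquad \mathrm{MA}(u)=(dd^cu)^n,\qquad u^t=\max(u,-t),$$
with the normalization $(dd^c\log|z|)^n=\delta_0$. The abbreviation q.e. means outside a pluripolar set. Weak convergence on $\Omega$ is tested against $C_c(\Omega)$. This topology is metrizable on positive Radon measures, so cluster points are limits of subsequences.

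**2.2.** We use the following facts from [BT1]. Negligible sets are pluripolar. For $u\in\mathcal B(\Omega)$ the measure $\mathrm{MA}(u)$ vanishes on pluripolar sets. Its local masses are controlled by local bounds for $|u|$ (the Chern–Levine–Nirenberg inequality). The operator is continuous under uniform convergence. If $u_j\searrow u$ and $g_j\searrow g$ in $\mathcal B(\Omega)$, then $g_j\mathrm{MA}(u_j)\to g\,\mathrm{MA}(u)$ weakly.

**2.3.** For $u\in\mathcal B(\Omega)$ and $v\in\mathrm{PSH}(\Omega)$ we have
$$\mathrm{MA}(\max(u,v))=\mathrm{MA}(u)\quad\text{on }\{u>v\}.\tag{1}$$
If $u\le v$, then
$$\mathrm{MA}(u)\le \mathrm{MA}(v)\quad\text{on }\{u=v\}.\tag{2}$$
These are due to Bedford–Taylor [BT2] and to Demailly; see Theorem 4.1 and Proposition 4.3 in [KH].

Suppose moreover that $u=v$ outside a compact set $K$. Then $\mathrm{MA}(u)(K)=\mathrm{MA}(v)(K)$ by Stokes' formula, and
$$\frac1{n!}\int_K(v-u)^n(dd^ch)^n\le\int_K(-h)\,[\mathrm{MA}(u)-\mathrm{MA}(v)]\tag{3}$$
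for every psh function $h$ near $K$ with $-1\le h\le0$. This is the compactly supported case of Lemma 3.3 in [KH], which refines [Bl1] and [Xi]. Its proof is an integration by parts and is valid on any open set.

**2.4.** For $u\in\mathrm{PSH}(\Omega)$, the measures $1_{\{u>-t\}}\mathrm{MA}(u^t)$ increase with $t$, by (1). Their limit is the non-pluripolar measure $\mathrm{NP}(u)$ of [BT2]. It vanishes on pluripolar sets and equals $\mathrm{MA}(u^t)$ on $\{u>-t\}$. It need not be locally finite.

**2.5.** We need these properties of the class $\mathcal D$ (see [Bl2], [Ce3]). Membership in $\mathcal D$ is local. The class contains the psh functions that are locally bounded outside a compact set, and every psh majorant of one of its members. The Monge–Ampère operator is continuous along decreasing sequences in $\mathcal D$ with limit in $\mathcal D$. If $u\in\mathcal D$ has a positive Lelong number at $a$, then $(dd^cu)^n$ has an atom at $a$.

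Finally, let $v_j$ be a decreasing sequence of bounded psh functions on a ball, with zero boundary values and uniformly bounded total Monge–Ampère masses. Then $\lim v_j$ belongs to Cegrell's class $\mathcal F\subset\mathcal D$.

The set $Z(\varphi)$ is closed in $\Omega$, being the complement of the largest open set on which $\varphi\in\mathcal D$.

**2.6.** Let $f:\Omega\to[-\infty,\infty)$ be locally bounded above and have a psh minorant. By Choquet's lemma and 2.2, there is a largest psh function $P(f)$ such that $P(f)\le f$ q.e. The definition shows that $P(f_j)\searrow P(f)$ when $f_j\searrow f$, and that $P(f)\le P(g)+c$ when $f\le g+c$.

If $P(f)$ is locally bounded and $f$ is continuous on an open set $G$, then
$$\mathrm{MA}(P(f))=0\quad\text{on }G\cap\{P(f)<f\}.\tag{4}$$
Indeed, each point of this set is the centre of a closed ball on which $\sup P(f)<\inf f$. The balayage of $P(f)$ in that ball [BT1, Section 9] is still a competitor, and so it equals $P(f)$.

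## 3. The least cluster point

Let $D\Subset\Omega$ be open, and let $u,w\in\mathrm{PSH}(\Omega)$ satisfy $w\le u$ on $D$. We set
$$[u,w]_D=P(f),\qquad f=u\ \text{ on }D,\quad f=w\ \text{ on }\Omega\setminus D.$$
This function is at least $w$ on $\Omega$ and at most $u$ on $D$. It equals $w$ on $\Omega\setminus\overline D$ and q.e. on $\partial D$. By gluing with $w$, it is unchanged if $\Omega$ is replaced by a smaller neighbourhood of $\overline D$.

**3.1. Theorem.** *Let $\varphi\in\mathrm{PSH}(\Omega)$. For open $D\Subset\Omega$ put*
$$\varphi_{D,t}=[\varphi^t,\varphi]_D,\qquad e_D(\varphi)=\sup_{t>0}\ \mathrm{NP}(\varphi_{D,t})(D).$$

a) *$\mathcal M(\varphi)\neq\emptyset$ if and only if $e_D(\varphi)<\infty$ for every $D\Subset\Omega$.*

*When this holds, we also have:*

b) *$\mathcal M(\varphi)$ has a least element $\mu_\varphi$. For every $D\Subset\Omega$, $\mathrm{NP}(\varphi_{D,t})\to\mu_\varphi$ weakly on $D$ as $t\to\infty$.*

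c) *$\mu_{\varphi|_G}=\mu_\varphi|_G$ for every open $G\subset\Omega$.*

d) *$\mu_\varphi=\mathrm{NP}(\varphi)+1_{\{\varphi=-\infty\}}\,\mu_\varphi$.*

The proof uses five lemmas. The first two are local forms of known facts (compare [BT2], [DDL]).

**3.2. Lemma.** *Let $u_j\searrow u$ in $\mathrm{PSH}(\Omega)$.*

a) *For $0\le\chi\in C_c(\Omega)$ we have $\int\chi\,\mathrm{NP}(u)\le\liminf_j\int\chi\,\mathrm{NP}(u_j)$.*

b) *If all $\mathrm{NP}(u_j)$ are dominated by one Radon measure $\nu$ that vanishes on pluripolar sets, then $\mathrm{NP}(u_j)\to\mathrm{NP}(u)$ weakly.*

*Proof.* Put $\theta_k(v)=v^k-v^{k-1}+1$, where superscripts denote the truncations of 2.1. This function takes values in $[0,1]$, vanishes on $\{v\le-k\}$, and equals $1$ on $\{v\ge1-k\}$. By 2.4 and 2.2, for fixed $k$,
$$\theta_k(u_j)\mathrm{NP}(u_j)=\theta_k(u_j)\mathrm{MA}(u_j^k)\longrightarrow\theta_k(u)\mathrm{MA}(u^k)=\theta_k(u)\mathrm{NP}(u).$$
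Letting $k\to\infty$ gives a). Under the hypothesis of b),
$$\int\chi\,(1-\theta_k(u_j))\,\mathrm{NP}(u_j)\le\int_{\{u<1-k\}}\chi\,d\nu .$$
The right side does not depend on $j$ and tends to $0$ as $k\to\infty$. This gives b). $\square$

**3.3. Lemma.** *Suppose that $P(f)$ is locally bounded and that $f=u$ on an open set $G$, where $u\in\mathcal B(G)$. Then $\mathrm{MA}(P(f))\le\mathrm{MA}(u)$ on $G$.*

*Proof.* Take a ball $B\Subset G$ and smooth psh functions $u_j\searrow u$ near $\overline B$. Let $f_j=u_j$ on $B$ and $f_j=f$ elsewhere. On $B$ we have $P(f_j)\le u_j$, and by (4) the measure $\mathrm{MA}(P(f_j))$ is carried there by $\{P(f_j)=u_j\}$. Hence (2) gives $\mathrm{MA}(P(f_j))\le\mathrm{MA}(u_j)$ on $B$. Now let $j\to\infty$. $\square$

We fix $\varphi$ and write
$$\mathcal A=\{u\in\mathcal B(\Omega):u\ge\varphi\},\qquad \sigma_D(u)=1_D\,\mathrm{NP}([u,\varphi]_D)\quad(u\in\mathcal A).$$
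If $u\in\mathcal A$ and $K\subset\Omega$ is compact, then $\varphi^t\le u$ on $K$ for large $t$. Let $\mathcal H_D$ be the set of bounded psh functions $h\le0$ defined near $\overline D$.

**3.4. Lemma.** *Let $u,v\in\mathcal A$.*

a) *We have $\sigma_D(u)\le\mathrm{MA}(u)$. If $\mathcal A\ni w_l\searrow\varphi$ and $w_l\le u$ on $D$, then $1_D\mathrm{MA}([u,w_l]_D)\to\sigma_D(u)$ against every function in $C(\overline D)$.*

b) *If $u\le v$ on $D$, then $\int(-h)\,\sigma_D(v)\le\int(-h)\,\sigma_D(u)$ for all $h\in\mathcal H_D$.*

*Proof.* a) Such a sequence exists, for instance $w_l=\varphi^l$ with $l$ large. The functions $[u,w_l]_D$ decrease to $[u,\varphi]_D$. By Lemma 3.3 their Monge–Ampère measures are at most $\mathrm{MA}(u)$ on $D$. Lemma 3.2 b) gives weak convergence on $D$, and hence the inequality. Since $1_D\mathrm{MA}(u)$ is a finite measure, no mass escapes to $\partial D$.

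b) For large $l$ put $p=[u,\varphi^l]_D$ and $q=[v,\varphi^l]_D$. Then $p\le q$, with equality outside $\overline D$. By (3),
$$\int_{\overline D}(-h)\,\mathrm{MA}(q)\le\int_{\overline D}(-h)\,\mathrm{MA}(p).$$
Since $p=q$ q.e. on $\partial D$, (2) gives $\mathrm{MA}(p)\le\mathrm{MA}(q)$ on $\partial D$. Subtracting the boundary terms, we get
$$\int_D(-h)\,\mathrm{MA}(q)\le\int_D(-h)\,\mathrm{MA}(p).$$
For smooth $h$, let $l\to\infty$ and use a). The general case follows by regularizing $h$. $\square$

The next lemma shows that the part $\sigma_D(u_j)$ of $\mathrm{MA}(u_j)$ behaves as if $\varphi$ were in Cegrell's class.

**3.5. Lemma.** *Let $\mathcal A\ni u_j\searrow\varphi$. Then $\sigma_D(u_j)(D)\nearrow e_D(\varphi)$. If $e_D(\varphi)<\infty$, the measures $\sigma_D(u_j)$ converge against $C(\overline D)$ to a measure $\lambda_D$ on $\overline D$ which does not depend on the sequence. Moreover,*
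$$\int(-h)\,\sigma_D(u)\le\int(-h)\,d\lambda_D\qquad(u\in\mathcal A,\ h\in\mathcal H_D).\tag{5}$$

*Proof.* Let $h\in\mathcal H_D$ be smooth. By Lemma 3.4 b), the integrals $\int(-h)\sigma_D(u_j)$ increase with $j$. Given $u\in\mathcal A$, put $v_j=\max(u,u_j)$. Then $v_j\searrow u$, so $[v_j,\varphi]_D\searrow[u,\varphi]_D$. On $D$ the function $-h$ is an increasing limit of nonnegative functions in $C_c(D)$. Lemmas 3.2 a) and 3.4 b) therefore give
$$\int(-h)\,\sigma_D(u)\le\liminf_j\int(-h)\,\sigma_D(v_j)\le\lim_j\int(-h)\,\sigma_D(u_j).$$
Consequently
$$\lim_j\int(-h)\,\sigma_D(u_j)=\sup_{u\in\mathcal A}\int(-h)\,\sigma_D(u),$$
and the limit is independent of the sequence. Taking $h=-1$ and comparing with the truncations of $\varphi$ proves the first assertion.

Every function smooth near $\overline D$ is a difference of two smooth elements of $\mathcal H_D$. If the masses are bounded, the measures thus converge. Inequality (5) holds for smooth $h$ by the last display, and for all $h$ by regularization. $\square$

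Since $e_D(\varphi)$ and $\lambda_D$ can be computed from the truncations, they depend only on $\varphi$ near $\overline D$.

We will construct approximants satisfying the following condition:

$(*)$ $u_k\in\mathcal A$, and for every compact $K\subset\Omega$ and every $t$ we have $u_k\le\varphi^t$ on $K$ when $k$ is large.

Let $\mathcal M_0(\varphi)$ be the set of weak limits of $\mathrm{MA}(u_k)$ along such sequences.

**3.6. Lemma.** *The set $\mathcal M_0(\varphi)$ is weakly closed and is contained in $\mathcal M(\varphi)$.*

*Proof.* Closedness follows by a diagonal choice. Let $G_k\Subset\Omega$ be an increasing open exhaustion, and let $(u_k)$ satisfy $(*)$. After passing to a subsequence, $u_{k+1}\le u_k$ on $G_k$. Put $v_k=\sup_{i\ge k}u_i$. For $m\ge k$ we have $v_k=\max(u_k,\dots,u_m)$ on $G_m$. Hence $v_k\in\mathcal A$, $v_k=u_k$ on $G_k$, and $v_k\searrow\varphi$. The two sequences of measures have the same limit. $\square$

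*Proof of Theorem 3.1.* Suppose that $\mathcal A\ni u_j\searrow\varphi$ and $\mathrm{MA}(u_j)\to\mu$. Since $\sigma_D(u_j)\le\mathrm{MA}(u_j)$, Lemma 3.5 gives
$$e_D(\varphi)\le\mu(\overline D)<\infty,\qquad \lambda_D\le\mu\ \text{ on }D.\tag{6}$$
This proves the necessity in a). Note that (6) also holds for $\mu\in\mathcal M(\varphi|_G)$, where $G$ is any open neighbourhood of $\overline D$ in $\Omega$.

Assume now that all $e_D(\varphi)$ are finite. For any open $G\Subset\Omega$, Lemmas 3.4 a) and 3.5 allow us to choose $t_k\le l_k\le t_{k+1}$, tending to infinity, such that
$$u_k^G:=[\varphi^{t_k},\varphi^{l_k}]_G\quad\text{satisfies}\quad \mathrm{MA}(u_k^G)\to\lambda_G\ \text{ on }G.\tag{7}$$
Since $\varphi^{l_k}\le u_k^G\le\varphi^{t_k}$ on $\Omega$, this sequence decreases to $\varphi$.

We claim that $\lambda_D=\lambda_{D'}$ on $D$ whenever $D\Subset D'\Subset\Omega$. By (7) with $G=D'$ and by (6), we have $\lambda_D\le\lambda_{D'}$ on $D$.

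For the converse, take $D'\Subset G\Subset\Omega$ and consider
$$p_{t,k}=[\varphi^t,u_k^G]_D\qquad(t_k\ge t).$$
These functions lie between $\varphi^{l_k}$ and $\varphi^t$ and equal $u_k^G$ outside $\overline D$. By Stokes' formula and (7), their Monge–Ampère masses on compact subsets of $G$ are bounded independently of $t$ and $k$. By Lemma 3.4 a), $\mathrm{MA}(p_{t,k})\to\sigma_D(\varphi^t)$ on $D$ as $k\to\infty$.

We can therefore select from the $p_{t,k}$ a sequence decreasing to $\varphi$ whose measures converge on $G$ to some $\mu'$ with $\mu'=\lambda_D$ on $D$. Applying (6) to $D'$ and $\mu'$ gives $\lambda_{D'}\le\lambda_D$ on $D$. The claim is proved.

The measures $\lambda_D|_D$ thus define a Radon measure $\mu_\varphi$ on $\Omega$. Any finite set of test functions is supported in some $G\Subset\Omega$. So (7) shows that, for each $t$, every weak neighbourhood of $\mu_\varphi$ contains a measure $\mathrm{MA}(u)$ with $u\in\mathcal A$ and $u\le\varphi^t$. Hence
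$$\mu_\varphi\in\mathcal M_0(\varphi)\subset\mathcal M(\varphi).\tag{8}$$
By (6), $\mu_\varphi$ is the least element. This proves a) and b). Part c) follows because $\lambda_D$ depends only on $\varphi$ near $\overline D$.

It remains to prove d). Lemma 3.2 a) gives $\mu_\varphi\ge\mathrm{NP}(\varphi)$. Fix $s>0$, put $g=\varphi^s+s\ge0$, and choose $C$ with $g-C\in\mathcal H_D$. For $t>s$, (5) gives
$$\int_Dg\,d\mu_\varphi\le\int g\,d\lambda_D\le\int g\,\sigma_D(\varphi^t)+C\,[\lambda_D(\overline D)-\sigma_D(\varphi^t)(D)].$$
The bracket tends to $0$ as $t\to\infty$. By Lemma 3.4 a) and 2.4,
$$\int g\,\sigma_D(\varphi^t)\le\int_Dg\,\mathrm{MA}(\varphi^t)=\int_Dg\,\mathrm{NP}(\varphi).$$
So the positive measure $\mu_\varphi-\mathrm{NP}(\varphi)$ vanishes on $D\cap\{\varphi>-s\}$. As $D$ and $s$ are arbitrary, d) follows. $\square$

## 4. The set of all cluster points and applications

We can now answer Bedford's question.

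**4.1. Theorem.** *Let $\varphi\in\mathrm{PSH}(\Omega)$ with $\mathcal M(\varphi)\ne\emptyset$. Then $\mathcal M(\varphi)$ consists exactly of the measures $\mu_\varphi+\nu$, where $\nu$ is a positive Radon measure on $\Omega$ with $\operatorname{supp}\nu\subset Z(\varphi)$.*

We need a global version of the blow-up of masses in [Bl2].

**4.2. Lemma.** *Let $U\subset\Omega$ be an open neighbourhood of a point $a\in Z(\varphi)$. Let $K\subset\Omega$ be compact and let $l,M>0$. There is $w\in\mathcal A$ such that $w\le\varphi^l$ on $K$ and $\mathrm{MA}(w)(U)>M$.*

*Proof.* Choose a ball $V\Subset U$ centred at $a$, and $C>0$ such that $\psi=\varphi-C$ is negative near $\overline V$. Let $\psi_j\searrow\psi$ be smooth negative psh functions near $\overline V$. Take $\chi\in C_c(V)$ with $0\le\chi\le1$ and $\chi=1$ near $a$. Choose $R$ with $K\cup\overline V\subset\{|z|<R\}$.

Extend $\chi\psi_j$ by zero, and let $v_j=P(\chi\psi_j)$, the envelope being taken on the ball $B=\{|z|<2R\}$. The $v_j$ decrease and are strictly negative. Each is bounded below by a multiple of $|z|^2-4R^2$, so it has zero boundary values. By (4), $\mathrm{MA}(v_j)$ is carried by
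$$S_j=\{v_j=\chi\psi_j\}\subset\operatorname{supp}\chi,$$
and $v_j\ge\psi$ on $S_j$.

The total masses of $\mathrm{MA}(v_j)$ are unbounded. Otherwise $\lim v_j\in\mathcal F(B)$ would be a minorant of $\psi$ near $a$, and 2.5 would give $a\notin Z(\varphi)$.

Put $T=2(l+C)$. By (1) and the Chern–Levine–Nirenberg inequality,
$$\mathrm{MA}(v_j)(\{v_j\ge-T\})\le\mathrm{MA}(\max(v_j,-T-1))(\overline V)$$
is bounded independently of $j$. We can thus fix $j$ such that $\mathrm{MA}(v_j)(\{v_j<-T\})>2^nM$.

For large $A$, the function
$$q=\max\Big(\tfrac12v_j-l,\ A\log\frac{|z|}R\Big)$$
equals $\frac12v_j-l$ near $K\cup\overline V$. It equals $A\log(|z|/R)$ for $|z|\ge R$, so it extends to an element of $\mathcal B(\mathbf C^n)$.

Set $w=\max(\varphi,q)$. Then $w\in\mathcal A$ and $w\le\varphi^l$ on $K$. On $S_j\cap\{v_j<-T\}$ we have
$$q-\varphi\ge-\tfrac12v_j-l-C>0.$$
By (1), $\mathrm{MA}(w)=2^{-n}\mathrm{MA}(v_j)$ on this set. Hence $\mathrm{MA}(w)(U)>M$. $\square$

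*Proof of Theorem 4.1.* Every $\mu\in\mathcal M(\varphi)$ dominates $\mu_\varphi$. By 2.5, both measures equal $(dd^c\varphi)^n$ outside $Z(\varphi)$. This gives one inclusion.

For the other, finite sums of point masses in $Z(\varphi)$ are weakly dense among the measures $\nu$ in the statement. By Lemma 3.6, it suffices to show that
$$\mu_\varphi+\sum_{i=1}^Nc_i\delta_{a_i}\in\mathcal M_0(\varphi)$$
for distinct points $a_i\in Z(\varphi)$ and numbers $c_i>0$.

Choose $\chi_i\in C_c(\Omega)$ with disjoint supports, $0\le\chi_i\le1$, and $\chi_i=1$ near $a_i$. Put
$$b_i=c_i+\int\chi_i\,d\mu_\varphi.$$
By (8), there is a sequence $(u_k)$ satisfying $(*)$ with $\mathrm{MA}(u_k)\to\mu_\varphi$. Let $G_k\Subset\Omega$ be an increasing open exhaustion, and let $U_{ik}=B(a_i,1/k)$. Fix $k$ so large that, for all $i$,
$$\overline U_{ik}\subset\{\chi_i=1\},\qquad\operatorname{supp}\chi_i\subset G_k,\qquad\int\chi_i\,\mathrm{MA}(u_k)<b_i.$$

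Lemma 4.2 provides $w_i\in\mathcal A$ with $w_i\le u_k$ on $\overline G_k$ and $\mathrm{MA}(w_i)(U_{ik})>N^nb_i$. Their average $w$ lies in $\mathcal A$ and satisfies
$$w\le u_k\ \text{ on }\overline G_k,\qquad \mathrm{MA}(w)(U_{ik})>b_i\quad(i=1,\dots,N).$$
Let $S=1+\sup_{G_k}(u_k-w)$. For $s\in[0,S]^N$ define
$$f_s=\begin{cases}\max(w,\,u_k-s_i)&\text{on }U_{ik},\\ u_k&\text{on }G_k\setminus\bigcup_iU_{ik},\\ w&\text{on }\Omega\setminus G_k,\end{cases}\qquad \Phi_i(s)=\int\chi_i\,\mathrm{MA}(P(f_s)).$$
We have $P(f_s)\ge w$, so $P(f_s)\in\mathcal A$. Also $|P(f_s)-P(f_{s'})|\le\max_i|s_i-s_i'|$, so each $\Phi_i$ is continuous.

If $s_i=0$, then $f_s=u_k$ near $\operatorname{supp}\chi_i$, and Lemma 3.3 gives $\Phi_i(s)<b_i$. If $s_i=S$, then $P(f_s)=w$ on $U_{ik}$, so $\Phi_i(s)>b_i$. By the Poincaré–Miranda theorem, there is $s$ with $\Phi_i(s)=b_i$ for all $i$. Call the corresponding envelope $p_k$.

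Since $p_k\le u_k$ on $G_k$, the sequence $(p_k)$ satisfies $(*)$. By Lemma 3.3,
$$\mathrm{MA}(p_k)\le\mathrm{MA}(u_k)\quad\text{on }G_k\setminus\bigcup_i\overline U_{ik},$$
while $\mathrm{MA}(p_k)(\overline U_{ik})\le b_i$. Thus $\mathrm{MA}(p_k)$ has a cluster point $\mu\in\mathcal M_0(\varphi)$, and $\mu\le\mu_\varphi$ outside $\{a_1,\dots,a_N\}$.

On the other hand, $\mu\ge\mu_\varphi$ by Theorem 3.1, and $\int\chi_i\,d\mu=b_i$. Therefore $\mu=\mu_\varphi+\sum c_i\delta_{a_i}$. $\square$

*Remark.* If $\Omega$ is bounded and $\varphi$ is bounded above, the approximants can be taken bounded on all of $\Omega$. It is enough to use $\overline\Omega$ in place of $K$ in the proof of Lemma 4.2.

Cegrell [Ce1] showed that the Monge–Ampère operator is discontinuous in $L^1_{loc}$, and Lelong [Le] showed that its zeros are dense. Theorem 4.1 lets us prescribe the limit.

**4.3. Corollary.** *Let $\Omega\subset\mathbf C^n$ be a pseudoconvex domain, $n\ge2$. Let $\varphi\in\mathrm{PSH}(\Omega)$ and let $\mu$ be any positive Radon measure on $\Omega$. There are $u_j\in\mathcal B(\Omega)$ such that $u_j\to\varphi$ in $L^1_{loc}$ and $\mathrm{MA}(u_j)\to\mu$ weakly.*

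*Proof.* The set of pairs $(\varphi,\mu)$ with this property is closed. The functions $c\log|f|$, with $c>0$ and $f\not\equiv0$ holomorphic, are dense in $\mathrm{PSH}(\Omega)$ [Hö, Theorem 4.2.13]. So we may assume that $\varphi=c\log|f|$ and that $\mu$ has finite support.

Let $g\not\equiv0$ be a polynomial vanishing on $\operatorname{supp}\mu$. Since $(c/k)\log|f^kg|\to\varphi$, we may also assume that $f=0$ on $\operatorname{supp}\mu$.

The functions $\frac c2\log(|f|^2+1/j)$ decrease to $\varphi$, and their Levi forms have rank at most one. Hence $\mu_\varphi=0$. Every neighbourhood of a zero of $f$ contains uncountably many points with positive Lelong number, so $\{f=0\}\subset Z(\varphi)$ by 2.5. Theorem 4.1 now gives $\mu\in\mathcal M(\varphi)$. $\square$

The sequence $u_j$ is not required to be locally uniformly bounded. We do not describe the limits under that extra restriction.

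The next result should be compared with Proposition 3.1 b) in [KH].

**4.4. Proposition.** *Let $\varphi\le\psi$ be psh on $\Omega$ and equal outside a compact set $K$. If $\mathcal M(\varphi)\ne\emptyset$, then $\mathcal M(\psi)\ne\emptyset$, and*
$$\frac1{n!}\int_K(\psi-\varphi)^n(dd^ch)^n+\int_K(-h)\,d\mu_\psi\le\int_K(-h)\,d\mu_\varphi$$
*for every smooth psh function $h$ near $K$ with $-1\le h\le0$.*

*Proof.* Take $\mathcal A\ni u_j\searrow\varphi$ with $\mathrm{MA}(u_j)\to\mu_\varphi$. Then $v_j=\max(u_j,\psi)$ decreases to $\psi$ and equals $u_j$ outside $K$. By Stokes' formula, the measures $\mathrm{MA}(v_j)$ have locally bounded masses. Along a subsequence they converge to some $\mu\in\mathcal M(\psi)$.

The differences $\mathrm{MA}(u_j)-\mathrm{MA}(v_j)$ are supported in $K$. So (3) and Fatou's lemma give the stated inequality with $\mu$ in place of $\mu_\psi$. Finally, $\mu\ge\mu_\psi$. $\square$

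Recall that $\varphi$ is *maximal* if every psh function on $\Omega$ which is at most $\varphi$ outside a compact set is at most $\varphi$ everywhere. The equivalence of i) and ii) below is essentially Sadullaev's [Sa].

**4.5. Corollary.** *For $\varphi\in\mathrm{PSH}(\Omega)$, the following conditions are equivalent.*

i) *$\varphi$ is maximal.*

ii) *$0\in\mathcal M(\varphi)$.*

iii) *$\varphi$ is locally maximal and $\mathcal M(\varphi)\neq\emptyset$.*

*Proof.* If $\varphi$ is maximal, then $[u,\varphi]_D=\varphi$ for all $u\in\mathcal A$, so $\sigma_D(u)$ does not depend on $u$. Take $u=\max(\varphi,C)$ with $C>\sup_D\varphi$. Then $\sigma_D(u)=0$ by Lemma 3.4 a), and Theorem 3.1 gives ii).

If ii) holds and $v\le\varphi$ outside a compact set, apply Proposition 4.4 to $\psi=\max(\varphi,v)$ with $h$ strictly psh. We get $\psi=\varphi$, which is i).

The equivalence with iii) follows by applying i) $\Leftrightarrow$ ii) locally and using Theorem 3.1 c). $\square$

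We end with functions having *analytic singularities*. This means that locally $\varphi=c\log|F|+O(1)$, where $c>0$ and $F$ is a holomorphic map. Let $I$ be an ideal of $\mathcal O_{\mathbf C^n,a}$, let $\mathfrak m$ be the maximal ideal, and let a bar denote integral closure. Put
$$\varepsilon(I)=\limsup_{k\to\infty}\frac{n!}{k^n}\,\dim_{\mathbf C}\big(\overline{I^k}:\mathfrak m^\infty\big)\big/\,\overline{I^k}.$$
This is the $\varepsilon$-multiplicity of Ulrich and Validashti [UV], taken for the integral closures of the powers. The idea of expressing it as a difference of volumes comes from [CHST]; see also [Fu].

**4.6. Theorem.** *Let $\varphi\in\mathrm{PSH}(\Omega)$ have analytic singularities.*

a) *$\mathcal M(\varphi)\ne\emptyset$, and $Z(\varphi)$ is the set of non-isolated points of $\{\varphi=-\infty\}$.*

b) *The measure $\mu_\varphi-\mathrm{NP}(\varphi)$ is supported on a discrete set.*

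c) *Suppose that $\varphi=c\log|F|+O(1)$ near $a$, where $F$ is a polynomial map. If $I\subset\mathcal O_{\mathbf C^n,a}$ is the ideal generated by its components, then*
$$\mu_\varphi(\{a\})=c^n\,\varepsilon(I).$$

*Proof.* a) By [ABW, Theorem 1.1], the measures $\mathrm{MA}(\varphi^j)$ converge weakly when $\varphi$ has analytic singularities. The description of $Z(\varphi)$ follows from 2.5, as in Corollary 4.3.

b) By Theorem 3.1 c) and scaling, we may work on a small ball $\Omega$ where $\varphi=\log|F|+O(1)$. Let $\pi:X\to\Omega$ be a principalization of the ideal of $F$. Thus $X$ is smooth, $\pi$ is proper and biholomorphic over $\{F\neq0\}$, and $F\circ\pi$ generates $\mathcal O_X(-E)$ for a divisor $E=\sum e_iE_i$. Let $A$ be the discrete set of points to which some $E_i$ is contracted.

Fix $D\Subset\Omega$ and put $p_t=\varphi_{D,t}$. If $E_i$ is not contracted to a point, the analytic set $\pi(E_i)$ is not contained in $\overline D$. Since $p_t=\varphi$ outside $\overline D$, the Lelong numbers of $\pi^*p_t$ are at least $e_i$ on a nonempty open subset of $E_i$. By Siu's theorem [Si] this holds on all of $E_i$. Therefore $dd^c\pi^*p_t\ge[E]$ outside $\pi^{-1}(A)$.

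Let $g$ be a local equation of $E$ there. The functions $\pi^*p_t-\log|g|$ extend to psh functions, which decrease to the locally bounded psh extension of $\pi^*\varphi-\log|g|$. By 2.2, their Monge–Ampère measures converge and do not charge $E$. Pushing forward by $\pi$, we obtain
$$\mathrm{NP}(p_t)\to\mathrm{NP}(\varphi)\quad\text{weakly on }\Omega\setminus A.\tag{9}$$
Together with Theorem 3.1 b), this proves b).

c) Assume $a=0$ and $c=1$. Choose $r$ such that $\varphi=\log|F|+O(1)$ on $B(0,3r)$. For a large integer $N$, the function
$$\max\big(\varphi,\ \log|F|+N\log(|z|/r)\big)$$
equals $\varphi$ near $0$ and equals its second entry for $2r<|z|<3r$. It thus extends to $\mathbf C^n$, and by Theorem 3.1 c) we may replace $\varphi$ by this extension.

Put $d=\deg F+N$. Now $\varphi$ defines a closed positive current $T\in c_1(\mathcal O_{\mathbf P^n}(d))$. It has analytic singularities along the ideal $\mathcal I$ generated by the components of $F$, homogenized to degree $\deg F$. Let $\pi:X\to\mathbf P^n$ be a projective principalization of $\mathcal I$, with $E$ and $A$ as above. Write $E=E^0+E'$, where $E^0$ collects the components contracted to $0$. Set
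$$L=\pi^*\mathcal O(d)-E,\qquad L'=\pi^*\mathcal O(d)-E'.$$
The bundle $L$ is globally generated and big, and so $L'$ is big. Choose a ball $D$ centred at $0$ with $\overline D\cap A\subset\{0\}$.

We use the following theorem ([Bo], [BEGZ, Section 1]). If $Q$ is a big line bundle, every current with minimal singularities in $c_1(Q)$ has total non-pluripolar Monge–Ampère mass
$$\operatorname{vol}(Q)=\lim_k n!\,k^{-n}h^0(X,kQ).$$
Since $\pi^*T-[E]$ has bounded potentials, we get $\mathrm{NP}(\varphi)(\mathbf C^n)=\operatorname{vol}(L)$.

Let $T_t\in c_1(\mathcal O(d))$ be the current defined by $p_t=\varphi_{D,t}$. The argument in b) shows that $\pi^*T_t-[E']\ge0$. We claim that this current has minimal singularities in $c_1(L')$.

Let $S$ be any closed positive current in that class. Then $S+[E']$ is the pull-back of a current in $c_1(\mathcal O(d))$; let $v$ be its potential of logarithmic growth on $\mathbf C^n$. Away from $\pi^{-1}(0)$, the function $\pi^*(v-\varphi)$ is locally a potential of $S$ minus a bounded function. By compactness, $v-C\le\varphi$ on $\mathbf C^n\setminus D$ for some $C$. Increasing $C$, we also have $v-C\le-t$ on $D$. Hence $v-C\le p_t$, which proves the claim.

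It follows that $\mathrm{NP}(p_t)(\mathbf C^n)=\operatorname{vol}(L')$ for every $t$. The signed measure $\mathrm{NP}(p_t)-\mathrm{NP}(\varphi)$ is supported in $\overline D$. By (9) and Theorem 3.1 b), it converges to $\mu_\varphi(\{0\})\delta_0$. Thus
$$\mu_\varphi(\{0\})=\operatorname{vol}(L')-\operatorname{vol}(L).\tag{10}$$

It remains to identify this difference. Put
$$\mathcal I_k=\pi_*\mathcal O_X(-kE)=\overline{\mathcal I^k},\qquad \mathcal J_k=\pi_*\mathcal O_X(-kE').$$
These sheaves agree outside $0$. The ideal $\mathfrak m$ has positive order along each component of $E^0$ and order zero along each component of $E'$. So the stalk of $\mathcal J_k$ at $0$ is $\overline{I^k}:\mathfrak m^\infty$, and we have an exact sequence
$$0\to H^0(X,kL)\to H^0(X,kL')\to(\overline{I^k}:\mathfrak m^\infty)/\overline{I^k}\to H^1(\mathbf P^n,\mathcal I_k(kd)).$$
By the Leray spectral sequence, the last space injects into $H^1(X,kL)$. This has dimension $O(k^{n-1})$ because $L$ is nef [La, Theorem 1.4.40]. Dividing dimensions by $k^n/n!$ gives $\varepsilon(I)=\operatorname{vol}(L')-\operatorname{vol}(L)$, and (10) finishes the proof. $\square$

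*Remarks.* 1) Theorem 4.6 a) and Corollary 4.5 recover the result of [DH] that a locally maximal function with analytic singularities is maximal.

2) Let $\varphi=\log|z_1|+\log|z|$ on $\mathbf C^2$. Here $\mathrm{NP}(\varphi)=0$. At the origin $I=z_1\mathfrak m$ and $\varepsilon(I)=1$, while at all other points the ideal is principal and $\varepsilon=0$. Hence
$$\mathcal M(\varphi)=\{\delta_0+\nu:\ \nu\ge0,\ \operatorname{supp}\nu\subset\{z_1=0\}\}.$$
The limit along the truncations found in [ABW] is $dd^c\varphi\wedge dd^c\log|z|=2\delta_0$, so it is not the least one.

3) By [CHST], there is a smooth curve in $\mathbf P^3$ whose homogeneous ideal $I$ has irrational $\lim k^{-4}\dim\,(I^k:\mathfrak m^\infty)/I^k$. For this ideal $I^k=\overline{I^k}$ away from the origin. So $\bigoplus_k\overline{I^k}/I^k$ is a finite module over the Rees algebra, annihilated by a power of $\mathfrak m$, and its graded pieces have dimension $O(k^3)$. Thus $\varepsilon(I)$ is irrational. If the components of $F$ generate $I$, then the least mass that a measure in $\mathcal M(\log|F|)$ can put at the origin of $\mathbf C^4$ is irrational.
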